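# A short proof that equivalence of fork-acyclic pomset automata is decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kappé, Brunet, Luttik, Silva and Zanasi proved that finite fork-acyclic pomset automata accept exactly the series-rational languages, and that their equivalence is decidable. We give a short proof of both statements from the classical theory of regular word languages. Write each pomset as a bracketed word, listing its parallel components in every possible order. A series-rational language then becomes a regular word language, and two syntactic passes produce a regular expression for it. As a by-product, equivalence is PSPACE-complete for the expressions and EXPSPACE-complete for the automata.

## 1. Introduction

We reprove the following theorem. Definitions are in Section 2.

**Theorem** (Kappé, Brunet, Luttik, Silva and Zanasi [9]).

**(A)** *A pomset language is denoted by a series-rational expression if and only if it is the language of a state of a finite fork-acyclic pomset automaton. Both translations are effective.*

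**(B)** *Language equivalence is decidable for states of finite fork-acyclic pomset automata, and for series-rational expressions.*

**Previous proofs.** The proof in [9] first makes the automaton "well-structured" by four transformations. These remove threads accepting the empty pomset, nullary forks, unary forks, and directly nested forks. It then computes, depth by depth, the atoms of the Boolean algebra generated by the languages of the states. Expressions are translated into automata by partial derivatives.

Decidability for expressions was known earlier. Laurence and Struth [10] proved it, even with parallel iteration, through effective closure under Boolean operations. Brunet, Pous and Struth [4] gave the simplest proof that I know of. They translate expressions into Petri nets, compare the runs of two nets, and obtain an EXPSPACE bound.

There is also an algebraic line of work. Lodaya and Weil [11] showed that series-rational languages are recognised by finite algebras. Bedon [2] proved effective complementation for branching automata. Bozga, Iosif and Zuleger [3] construct finite algebras that decide inclusion of regular grammars of series-parallel graphs in EXPTIME.

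**What is new.** We translate each series-rational expression into an ordinary regular expression, in a way that preserves and reflects inclusion. The two inputs are translated separately and meet only in one final comparison of regular expressions. There are no Petri nets, finite algebras, derivatives, atoms or normal forms of automata.

The entire proof of (A) and (B), with no restriction on forks, is Section 3. It uses only two textbook facts about words [8]: finite automata and regular expressions are effectively equivalent (Kleene's theorem), and their inclusion problem is decidable.

Section 4 is not needed for the theorem. It recovers the normalisation theorem of [9] and determines the complexity of both problems in (B). I have not found these complexity results in the literature.

**Credit for ingredients.** Our translation from automata to expressions uses the same induction as [9]. Lemma 2 is a variant of the standardisation of terms in [10], and Lemma 3 is a form of unique factorisation of pomsets [6]. Bracketed words have been used for the variant in which parallel composition is not commutative [5, 7]. Passing to all word representations of a pomset is familiar from trace theory and from higher-dimensional automata [1]. Everything we need about pomsets is proved below.

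## 2. Definitions

**Pomsets.** Fix a finite alphabet $\Sigma$. A *pomset* is a finite partially ordered set of *events* labelled by $\Sigma$, up to isomorphism. We write $1$ for the empty pomset and $a$ for a single event labelled $a$. The parallel product $U\parallel V$ is the disjoint union. The sequential product $U\cdot V$ is the disjoint union with every event of $U$ placed below every event of $V$. Both products extend elementwise to sets of pomsets, and $L^*=\bigcup_{m\ge0}L^m$. An empty product is $1$.

A pomset is *connected* if it is nonempty and its comparability graph is connected. Two facts are immediate.

- **(C1)** A sequential product of two nonempty pomsets is connected.
- **(C2)** If $U_1,\dots,U_k$ are connected, they are the connected components of $U_1\parallel\dots\parallel U_k$.

**Expressions.** *Series-rational expressions*, or just *expressions*, are given by

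$$e,f::=0\mid 1\mid a\mid e+f\mid e\cdot f\mid e\parallel f\mid e^*\qquad(a\in\Sigma).$$

The language $[\![e]\!]$ is obtained by reading $0,1,a,+$ as $\emptyset,\{1\},\{a\},\cup$, and the other operations as above. We write $e\equiv f$ if $[\![e]\!]=[\![f]\!]$.

**Automata.** A finite *pomset automaton* has a finite set of states, some of them *accepting*, and finitely many transitions $p\xrightarrow{x}q$. A label $x$ is either a letter or a finite multiset $\{r_1,\dots,r_k\}$ of states, with $k\ge0$. In the second case the transition is a *fork* and the $r_i$ are its *threads*.

The run relation is the least relation satisfying these rules.

1. $q\overset{1}{\Longrightarrow}q$.
2. If $p\xrightarrow{a}q$, then $p\overset{a}{\Longrightarrow}q$.
3. If $p\overset{U}{\Longrightarrow}q$ and $q\overset{V}{\Longrightarrow}r$, then $p\overset{U\cdot V}{\Longrightarrow}r$.
4. If $p\xrightarrow{\{r_1,\dots,r_k\}}q$ and each $r_i$ has a run on $U_i$ to an accepting state, then $p\overset{U_1\parallel\dots\parallel U_k}{\Longrightarrow}q$.

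The language $L(q)$ consists of the pomsets on which $q$ has a run to an accepting state.

The *support* $S(q)$ is the least set of states that contains $q$ and contains the target and the threads of every transition leaving one of its members. The automaton is *fork-acyclic* if $p\notin S(r)$ whenever $r$ is a thread of a fork leaving $p$. These are the definitions of [9], with transitions listed instead of given by functions.

## 3. The proof

### Automata and expressions

**Lemma 1.** *Statement (A) holds.*

*Proof.* Give each label a language, by $\lambda(a)=\{a\}$ and $\lambda(\{r_1,\dots,r_k\})=L(r_1)\parallel\dots\parallel L(r_k)$. Rules 1 and 3 merely chain together steps made by rules 2 and 4. Hence

$$L(q)=\bigcup\lambda(x_1)\cdots\lambda(x_m),\tag{1}$$

where the union is over all paths $q\xrightarrow{x_1}\cdots\xrightarrow{x_m}q'$ with $m\ge 0$ and $q'$ accepting.

*From automata to expressions.* We construct an expression $e_q$ for $L(q)$ by induction on $|S(q)|$. If $r$ is a thread of a fork leaving some $p\in S(q)$, then $S(r)\subseteq S(q)\setminus\{p\}$, so $e_r$ is available.

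Regard $S(q)$, with initial state $q$, as a word automaton whose letters are the labels of its transitions. Kleene's theorem gives a regular expression for it. Replace each letter $\{r_1,\dots,r_k\}$ in this expression by $e_{r_1}\parallel\dots\parallel e_{r_k}$. Substituting languages for letters commutes with union, concatenation and star, so the result denotes $L(q)$ by (1).

*From expressions to automata.* Given $e$, take as states its subexpressions and $1$. The accepting states are $1$ and those of the form $f^*$. The transitions are

$$a\xrightarrow{a}1,\qquad f+g\xrightarrow{\{f\}}1,\qquad f+g\xrightarrow{\{g\}}1,$$

$$f\cdot g\xrightarrow{\{f\}}g,\qquad f\parallel g\xrightarrow{\{f,g\}}1,\qquad f^*\xrightarrow{\{f\}}f^*.$$

Every thread is a proper subexpression of the source of its fork, and $S(f)$ contains only subexpressions of $f$ and possibly $1$. So the automaton is fork-acyclic. By (1), the states $0,1,a$ have languages $\emptyset,\{1\},\{a\}$, and

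$$L(f+g)=L(f)\cup L(g),\qquad L(f\cdot g)=L(f)\cdot L(g),$$

$$L(f\parallel g)=L(f)\parallel L(g),\qquad L(f^*)=L(f)^*.$$

Hence $L(e)=[\![e]\!]$. ∎

### Multiplying out

Call an expression *connected* if every pomset it denotes is connected. *Flat* expressions are built from $0$, $1$ and letters using $+$, $\cdot$, ${}^*$ and one further rule: if $k\ge2$ and $c_1,\dots,c_k$ are flat and connected, then $c_1\parallel\dots\parallel c_k$ is flat.

**Lemma 2.** *Every expression is effectively equivalent to a flat one.*

*Proof.* A *monomial* is a product $c_1\parallel\dots\parallel c_k$ of $k\ge0$ flat connected expressions. It is $1$ if $k=0$, and $c_1$ if $k=1$. A *polynomial* is a finite sum of monomials. Polynomials are flat, and they include $0$, $1$ and the letters. It therefore suffices to turn $p+q$, $p\parallel q$, $p\cdot q$ and $p^*$ into polynomials when $p$ and $q$ are polynomials.

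The sum is already a polynomial. For $p\parallel q$, distribute $\parallel$ over $+$.

For the other two, let $p'$ be $p$ without its monomials with $k=0$. Then $[\![p']\!]=[\![p]\!]\setminus\{1\}$, and $1\in[\![p]\!]$ exactly when a monomial was removed. Let $[1\in q]\,p$ stand for $p$ if $1\in[\![q]\!]$, and for $0$ otherwise. Separating the products that have at least two nonempty factors from the rest gives

$$p\cdot q\equiv(p'\cdot q')+[1\in q]\,p+[1\in p]\,q,\qquad\quad p^*\equiv(p'\cdot p'\cdot p^*)+p+1.$$

The two parenthesised expressions are flat, and they are connected by (C1). So they are monomials with $k=1$, and both right-hand sides are polynomials. ∎

### Writing pomsets as words

Add three new symbols to $\Sigma$: two angle brackets and a comma. We define certain words, called *blocks* and *terms*, together with their *values*.

- A letter $a\in\Sigma$ is a block, with value $a$.
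- If $k\ge2$ and $w_1,\dots,w_k$ are terms with connected values $U_1,\dots,U_k$, then $\langle w_1,\dots,w_k\rangle$ is a block, with value $U_1\parallel\dots\parallel U_k$. The $w_i$ are its *entries*.
- A concatenation of $m\ge0$ blocks is a term. Its value is the sequential product of their values.

Matching brackets recovers the blocks of a term and the entries of a block, so values are well defined. The value of a block is either a single event or has at least two components.

For a pomset language $L$, let $W(L)$ be the set of **all** terms whose value lies in $L$.

**Lemma 3.**

(a) *$W$ preserves arbitrary unions, $W(\{1\})=\{\varepsilon\}$, and $W(\{a\})=\{a\}$.*

(b) *$W(K\cdot L)=W(K)\,W(L)$ and $W(L^*)=W(L)^*$.*

(c) *If $k\ge2$ and $L_1,\dots,L_k$ contain only connected pomsets, then*

$$W(L_1\parallel\dots\parallel L_k)=\bigcup_{\pi}\big\langle W(L_{\pi(1)}),\dots,W(L_{\pi(k)})\big\rangle,$$

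*where $\pi$ ranges over the permutations of $\{1,\dots,k\}$.*

*Proof.* Part (a), and the inclusions $\supseteq$ in (b) and (c), are immediate from the definitions.

(b) Let the term $w$ have value $U\cdot V$, with $U\in K$ and $V\in L$. Colour the events of $U$ red and those of $V$ blue, so that every red event is below every blue one. A block containing both colours would have at least two events and be connected by (C1), which is impossible. So each block has one colour. Earlier blocks lie below later ones, so the red blocks come first. Cutting $w$ after them gives terms with values $U$ and $V$. The identity for star follows by taking the union over all powers.

(c) Let $w$ have value $U_1\parallel\dots\parallel U_k$, with $U_i\in L_i$. This value is nonempty and not connected. So $w$ is not empty, is not a letter, and by (C1) does not have two or more blocks. Hence $w=\langle w_1,\dots,w_l\rangle$. By (C2), the values of the $w_j$ and the pomsets $U_i$ are two lists of the same connected components. They therefore agree up to a permutation. ∎

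### Proof of (B)

By Lemmas 1 and 2, it suffices to compare two flat expressions $e$ and $f$. Turn $e$ into an ordinary regular expression $R(e)$ over the enlarged alphabet. Keep $0$, $1$, letters, $+$, $\cdot$ and ${}^*$ unchanged, and put

$$R(c_1\parallel\dots\parallel c_k)=\sum_{\pi}\big\langle R(c_{\pi(1)}),\dots,R(c_{\pi(k)})\big\rangle .$$

By Lemma 3 and induction on $e$, the regular expression $R(e)$ denotes $W([\![e]\!])$.

Every pomset in $[\![e]\!]$ is the value of some term. This follows by the same induction: concatenate terms for sequential products, and bracket them for parallel products. So $[\![e]\!]$ is exactly the set of values of $W([\![e]\!])$, and

$$[\![e]\!]\subseteq[\![f]\!]\iff W([\![e]\!])\subseteq W([\![f]\!]).$$

The right-hand side is inclusion between the regular expressions $R(e)$ and $R(f)$, which is decidable. Thus inclusion, and with it equivalence, is decidable. ∎

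**Example.** Lemma 2 turns $a^*\parallel b$ into $(aaa^*\parallel b)+(a\parallel b)+b$. The resulting regular expression is

$$\langle aaa^*,b\rangle+\langle b,aaa^*\rangle+\langle a,b\rangle+\langle b,a\rangle+b.$$

## 4. Two by-products

The proof of the theorem is complete and does not depend on this section.

### Well-structured automata

An automaton is *well-structured* [9] if every fork has at least two threads, no thread is accepting, and no thread has a fork whose target is accepting.

**Corollary 4** ([9, Section 6]). *From a finite fork-acyclic automaton one can construct a well-structured one, also finite and fork-acyclic, that contains the original states with their original languages.*

*Proof.* By taking a disjoint union, it suffices to treat the language of one state. Take a flat expression $e$ for it. Replace by $0$ each parallel product with empty language; emptiness is decided by an obvious recursion.

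By induction on $e$, we build an automaton in which every fork has at least two threads, and every thread accepts a nonempty set of connected pomsets. Read $e$ as a regular expression in which the outermost parallel products are letters. Convert it to a word automaton with one initial state and no $\varepsilon$-moves. For each letter $c_1\parallel\dots\parallel c_k$, add disjoint copies of the automata for the $c_i$, and replace the letter by the multiset of their initial states.

The result is fork-acyclic, and its initial state has language $[\![e]\!]$ by (1). An accepting thread would accept $1$. A thread with a fork to an accepting state would accept a pomset with at least two components. Neither pomset is connected, so the automaton is well-structured. ∎

### Complexity

Here we also use three classical results. Equivalence of regular expressions over two letters is PSPACE-hard, and it is EXPSPACE-hard if $f\cdot f$ may be abbreviated to $f^2$ [12, 14]. Nondeterministic polynomial space equals PSPACE [13]. The "types" below play the role of the atoms of [9, 10], but we never list them all.

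**Proposition 5.** *Let $|\Sigma|\ge2$. Equivalence is PSPACE-complete for series-rational expressions, and EXPSPACE-complete for states of finite fork-acyclic pomset automata.*

*Proof.* **Lower bounds.** Regular expressions are series-rational, which gives the first bound. The automaton of Lemma 1 needs only one state per distinct subexpression. Using the transition $f^2\xrightarrow{\{f\}}f$, it can therefore be built in polynomial time from a regular expression with squaring. This gives the second bound.

**Upper bound for expressions.** We decide whether $[\![e]\!]\not\subseteq[\![f]\!]$. Let $n$ be the size of $e+f$, and write $[\![g]\!]'=[\![g]\!]\setminus\{1\}$. To each subexpression other than $0$, $1$ or a sum, assign a *core*:

$$C(a)=\{a\},\qquad C(g\circ h)=[\![g]\!]'\circ[\![h]\!]',\qquad C(g^*)=[\![g]\!]'\cdot[\![g]\!]'\cdot[\![g]\!]^*,$$

where $\circ$ is $\cdot$ or $\parallel$. As in Lemma 2,

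$$\begin{aligned}[\![g\circ h]\!]&=C(g\circ h)\ \cup\ [1\in h]\,[\![g]\!]\ \cup\ [1\in g]\,[\![h]\!],\\ [\![g^*]\!]&=C(g^*)\cup[\![g]\!]\cup\{1\}.\end{aligned}\tag{2}$$

The conditions $1\in[\![g]\!]$ are computed by a linear-time recursion. The *type* of a term or block is the set of subexpressions whose core contains its value. A type takes at most $n$ bits.

*Concatenations.* Apply (2) recursively at the operator $\parallel$ only. This writes each $[\![g]\!]$ as a regular expression of size $O(n)$, whose letters stand for cores of letters and of parallel products. Every term with value in one of these cores is a single block. Removing the empty word gives a description of $[\![g]\!]'$. Hence $[\![e]\!]$, $[\![f]\!]$ and every core are each described by a nondeterministic word automaton of polynomial size over these letters.

By Lemma 3(a,b), a term with blocks $b_1,\dots,b_m$ has its value in such a language exactly when the automaton accepts a word $C_1\cdots C_m$ with the value of each $b_i$ in $C_i$. Run the subset constructions of all these automata on the types of the blocks, read one at a time. In polynomial space, this computes the type of the term and whether its value lies in $[\![e]\!]$ and in $[\![f]\!]$.

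*Brackets.* Now apply (2) recursively at $\cdot$ and ${}^*$ only. This writes each $[\![g]\!]$ as a formula of size $O(n)$, built with $\emptyset$, $\{1\}$, $\cup$ and $\parallel$ from cores of letters, sequential products and stars. These cores contain only connected pomsets. Multiplying out, each $C(g\parallel h)$ is a union of parallel products of between $2$ and $n$ such cores. The products can be enumerated in polynomial space, by choosing one side of each union.

By Lemma 3(c), the block $\langle w_1,\dots,w_k\rangle$ has its value in $C(g\parallel h)$ exactly when one of these products can be ordered as $C_1\parallel\dots\parallel C_k$ with the value of each $w_i$ in $C_i$. Its value lies in no core of another kind. So for $k\le n$, the type of the block is computable in polynomial space from the types of its entries.

*The search.* By induction on $e$, no pomset in $[\![e]\!]$ has an antichain of more than $n$ events. Each such pomset is the value of a term, by Section 3. That term has at most $n$ entries per bracket. Its nesting depth is also at most $n$, since each enclosing bracket adds an event to an antichain.

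Guess a term within these bounds recursively, block by block, keeping types and discarding the text. An entry is legal exactly when it is a single letter or has at least two blocks. Each of the at most $n+1$ active calls stores the current subsets, at most $n$ types, and constantly many bits for this legality test. Accept if the value of the whole term lies in $[\![e]\!]\setminus[\![f]\!]$. This uses nondeterministic polynomial space, so inclusion and equivalence are in PSPACE.

**Upper bound for automata.** For an automaton of size $N$, each use of Kleene's theorem in Lemma 1 gives an expression of size $2^{O(N)}$. The substitutions are nested at most $N$ deep, so $e_q$ has size $2^{O(N^2)}$ and can be computed in exponential time. Now apply the polynomial-space algorithm for expressions. ∎
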